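\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,thmtools,thm-restate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}

\title[Total nonnegativity on sets of columns]
{Total nonnegativity of Toeplitz matrices on sets of columns of positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The infinite Hurwitz matrix of a series consists of every second column of its Toeplitz matrix. Dyachenko described the series for which it is totally nonnegative. We show that the same description follows from total nonnegativity on an arbitrary set of columns of upper Banach density at least $1/2$, and on no other set. More generally, a set of density $d>0$ forces the series to be meromorphic of order at most $1/d$, with no zeros in the sector $|\arg z|<\pi d$. The sector is exact for each set: any real polynomial that is positive at the origin and has no zeros in the closed sector satisfies the hypothesis after multiplication by a power of $1+z$. No periodicity is assumed, and the series may be doubly infinite.
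\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Functions holomorphic in the upper half-plane with nonnegative imaginary part there are called $\mathcal R$-functions. They link the signs of minors of structured matrices to the location of zeros. In this paper we obtain such a link for matrices that have no periodic structure.

Given a real formal Laurent series $f(z)=\sum_{n\in\Z}f_nz^n$ and a nonempty set $S\subseteq\Z$, put
\[
T_S(f)\coloneqq(f_{s-i})_{i\in\Z,\,s\in S}.
\]
These are the columns of the Toeplitz matrix of $f$ with indices in $S$. When $f$ is a power series and $S\subseteq\N_0=\{0,1,\dots\}$, we write $T^+_S(f)$ for the submatrix with rows $i\ge0$. A matrix is \emph{totally nonnegative} if it has no negative minors. For $T_S(f)$ this property is unchanged by a translation of $S$, and by replacing $(S,f(z))$ with $(-S,f(1/z))$.

The series with a totally nonnegative Toeplitz matrix were found by Aissen, Schoenberg, Whitney and Edrei \cite{ASW,E1,E2}. The even columns form the \emph{Hurwitz matrix} $\mathcal H_f=T^+_{2\N_0}(f)$. For a polynomial with $f_0>0$, it is totally nonnegative exactly when $f$ has no zeros in the open right half-plane \cite{Asner,Kemperman,HT}. Dyachenko extended this criterion to series. Let $\mathcal Q$ denote the class of functions
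\begin{equation}\label{eq:Q}
u(z)=e^{\gamma_1z+\gamma_2z^2}\,
\frac{\prod_\mu\big(1+\frac z{x_\mu}\big)\prod_\nu\big(1+\frac z{\alpha_\nu}\big)\big(1+\frac z{\overline\alpha_\nu}\big)}
{\prod_\lambda\big(1-\frac{z^2}{y_\lambda^2}\big)},
\end{equation}
where $\gamma_1,\gamma_2\ge0$, $x_\mu,y_\lambda>0$, $\Re\alpha_\nu\ge0$, $\Im\alpha_\nu>0$ and
\[\textstyle
\sum_\mu x_\mu^{-1}+\sum_\nu\Re\alpha_\nu^{-1}+\sum_\nu|\alpha_\nu|^{-2}+\sum_\lambda y_\lambda^{-2}<\infty .
\]

\begin{theorem}[{\cite[Theorem~1.1]{D14}, \cite{D17}}]\label{th:D}
A nonzero power series has a totally nonnegative Hurwitz matrix if and only if it equals $Cz^ju(z)$ with $C>0$, $j\in\N_0$ and $u\in\mathcal Q$. For a Laurent series, $T_{2\Z}(f)$ is totally nonnegative and has a nonzero minor of order two if and only if
\begin{equation}\label{eq:two}
f(z)=Cz^ju(z)v(1/z),\qquad C>0,\quad j\in\Z,\quad u,v\in\mathcal Q,
\end{equation}
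where the power series for $u(z)$ and $v(1/z)$ converge in a common annulus.
\end{theorem}

We first determine all sets of columns that lead to this conclusion.

\begin{definition}
Let $m_S(L)$ be the largest number of elements of $S$ among $L$ consecutive integers. The \emph{density} (upper Banach density) of $S$ is
\[
d(S)\coloneqq\lim_{L\to\infty}\frac{m_S(L)}L=\inf_{L\ge1}\frac{m_S(L)}L .
\]
The limit exists and equals the infimum because $m_S$ is subadditive.
\end{definition}

\begin{restatable}{theorem}{thmhalf}\label{th:half}
For a nonzero power series $f$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $T^+_S(f)$ is totally nonnegative for some $S\subseteq\N_0$ with $d(S)\ge\frac12$.
\item[(ii)] $\mathcal H_f$ is totally nonnegative.
\item[(iii)] $f(z)=Cz^ju(z)$ with $C>0$, $j\in\N_0$ and $u\in\mathcal Q$.
\end{enumerate}
A Laurent series has the form \eqref{eq:two} if and only if, for some $S\subseteq\Z$ with $d(S)\ge\frac12$, the matrix $T_S(f)$ is totally nonnegative and has a nonzero minor of order two.

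For every $S$ with $d(S)<\frac12$ there is a polynomial $f$ with zeros in the open right half-plane such that $T_S(f)$ is totally nonnegative.
\end{restatable}

\begin{remark}
The implication (i)$\Rightarrow$(ii) does not come from an inclusion of matrices. The set $\{4k,4k+1:k\ge0\}$ has no two elements at distance $2$. The squarefree numbers, which are also admissible, contain no infinite arithmetic progression. For $f(z)=q(z^2)+zp(z^2)$ with $p(0)=1$, condition (i) joins the three equivalent conditions on the pair $(p,q)$ in \cite[Theorem~1.4]{D14}.
\end{remark}

Theorem~\ref{th:half} follows from two results that cover all densities.

\begin{definition}
Let $\mathcal P(S)$ be the class of nonzero Laurent series $f$ that converge in some annulus $r<|z|<R$ and have a totally nonnegative matrix $T_S(f)$.
\end{definition}

Convergence is automatic if $T_S(f)$ is totally nonnegative and has a nonzero minor of order two; see Lemma~\ref{lem:conv}.

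\begin{restatable}{theorem}{thmmain}\label{th:main}
Let $d=d(S)>0$, and let $f\in\mathcal P(S)$ converge for $r<|z|<R$. Then $f$ extends to a function meromorphic in $\CC\setminus\{0\}$, namely
\[
f(z)=\frac{h(z)}{\prod_\nu(1-\beta_\nu z^g)\prod_\nu(1-\beta'_\nu z^{-g})}.
\]
Here $g\le1/d$ is a positive integer, $0\le\beta_\nu\le R^{-g}$, $0\le\beta'_\nu\le r^g$ and $\sum(\beta_\nu+\beta'_\nu)<\infty$. The function $h$ is holomorphic in $\CC\setminus\{0\}$, has nonnegative Laurent coefficients and satisfies
\[
\log|h(z)|\le C\big(|z|^{1/d}+|z|^{-1/d}\big).
\]
Neither $f$ nor $h$ vanishes in the sector $|\arg z|<\pi d$, and
\[
\Im\frac{zf'(z)}{f(z)}\ge0\qquad\text{for}\quad0<\arg z<\pi d .
\]
If $f$ is a power series, then $h$ is entire and all $\beta'_\nu$ are zero.
\end{restatable}

\begin{restatable}{theorem}{thmconv}\label{th:conv}
Let $d=d(S)<1$, and let $P$ be a real polynomial with $P(0)>0$ and no zeros in the closed sector $|\arg z|\le\pi d$. Then $(1+z)^NP(z)\in\mathcal P(S)$ for all sufficiently large $N$.
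\end{restatable}

Together they give a criterion of Hurwitz type for every sector, in which any set of the right density may be used.

\begin{corollary}\label{cor:sector}
Let $0<d(S)=d<1$. A real polynomial $P$ with a positive leading coefficient has no zeros in the sector $|\arg z|<\pi d$ if and only if for each $\varepsilon>0$ there is an $N$ such that $T_S\big((1+z)^NP(z+\varepsilon)\big)$ is totally nonnegative.
\end{corollary}

Above the density $1/2$ the representation becomes simpler.

\begin{corollary}\label{cor:big}
If $d=d(S)>\frac12$, then each $f\in\mathcal P(S)$ equals $Cz^ju(z)v(1/z)$, where $u$ and $v$ are real functions of the form
\[
e^{\gamma z}\frac{\prod_\nu(1+z/\alpha_\nu)}{\prod_\nu(1-\beta_\nu z)},\quad
\gamma,\beta_\nu\ge0,\quad|\arg\alpha_\nu|\le\pi(1-d),\quad
\sum|\alpha_\nu|^{-1}+\sum\beta_\nu<\infty .
\]
\end{corollary}

\begin{remark}
For $S=M\Z$ the functions $e^{z^M}$ and $1+z^M$ attain the order $1/d$ and the boundary of the sector, respectively. The multiplier in Theorem~\ref{th:conv} cannot be dropped. Indeed, $1+z/2+z^2$ is stable, but gives a negative minor of order two whenever $S$ contains two consecutive integers. We do not parametrize the class $\mathcal P(S)$ for an individual set $S$, nor do we decide which sets allow zeros on the two boundary rays.
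\end{remark}

The earlier work known to us concerns periodic matrices. The generalized Hurwitz matrices $T_{M\Z}(f)$ were introduced by Goodman and Sun \cite{GS}. For them the zero-free sector $|\arg z|<\pi/M$ was found by Holtz, Khrushchev and Kushel \cite{HKK} in the polynomial case. Dyachenko \cite{D17} extended it to series, together with meromorphy and a bound on the genus, using only certain periodic submatrices. General block Toeplitz matrices are studied in \cite{LP,AW}. Schoenberg \cite{Sch} obtained sectors depending on the degree when only minors of bounded order are tested. For a one-point set $S$, Theorem~\ref{th:conv} is P\'olya's theorem \cite{Polya} in one variable.

The proofs in \cite{D14,D17} apply Edrei's theorem to Toeplitz submatrices, which need not exist here. We do not use that theorem; its hard direction is the case $d=1$ of Corollary~\ref{cor:big}. Instead, in Section~\ref{sec:log} we turn the minors into a probability distribution and obtain an $\mathcal R$-function from the nonnegativity of a variance. Passing to many columns is in the spirit of the asymptotic approach of Vershik and Kerov \cite{VK} and of Okounkov and Olshanski \cite{OO}. Trace formulas for such variances appear in Breuer and Duits \cite{BD}, and fluctuations of closely related particle systems are computed by Bufetov and Gorin \cite{BG} and by Gorin and Huang \cite{GH}. Section~\ref{sec:conv} uses the contour integrals that Gorin and Panova \cite{GP} applied to the asymptotics of Schur polynomials.

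\section{Basic facts}

\subsection{Sets of columns and convergence}

\begin{lemma}\label{lem:limit}
Let $d(S)=d>0$. There is a set $S'\subseteq\Z$ of density $d$, unbounded in both directions, such that total nonnegativity of $T_S(f)$ implies that of $T_{S'}(f)$. If $S\subseteq\N_0$ and $f$ is a power series, total nonnegativity of $T_S^+(f)$ is enough.
\end{lemma}

\begin{proof}
Put $\varepsilon_j=4^{-j}$ and choose $L_1<L_2<\cdots$ with $m_S(L_j)\le(d+\varepsilon_j^2)L_j$. Call an integer $a$ \emph{$j$-poor} if $[a,a+L_j)$ contains fewer than $(d-\varepsilon_j)L_j$ points of $S$.

Let $I$ consist of $L$ consecutive integers, at least $dL$ of which are in $S$, and let $L\to\infty$. The average of $|S\cap[a,a+L_j)|/L_j$ over $a\in I$ is at least $d-o(1)$. It is at most $d+\varepsilon_j^2-\delta_j\varepsilon_j$, where $\delta_j$ is the proportion of $j$-poor points in $I$. Hence $\delta_j\le\varepsilon_j+o(1)$. Since $2\sum\varepsilon_j<1$, for each $k$ there is $a_k$ with $|a_k|\ge k$ such that neither $a_k$ nor $a_k-L_j$ is $j$-poor for any $j\le k$.

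Along a subsequence, the indicator functions of $S-a_k$ converge pointwise to that of a set $S'$. Each of the intervals $[-L_j,0)$ and $[0,L_j)$ contains at least $(d-\varepsilon_j)L_j$ points of $S'$. Every finite subset of $S'$ lies in $S-a_k$ for infinitely many $k$. These two properties give the first assertion. If $S\subseteq\N_0$, then $a_k\to+\infty$, so every finite submatrix of $T_{S'}(f)$ occurs in $T^+_S(f)$.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $f\ne0$, let $|S|\ge2$, and let $T_S(f)$ be totally nonnegative.
\begin{enumerate}
\item[(a)] If $f$ is a power series, or $T_S(f)$ has a nonzero minor of order two, then $f\in\mathcal P(S)$.
\item[(b)] Suppose that the differences of elements of $S$ have greatest common divisor $1$, and that $\sum_{n\ge0}f_nz^n$ has a finite radius of convergence $R$. Then $f_n>0$ for large $n$, and $f_{n+1}/f_n\to1/R$ as $n\to+\infty$.
\end{enumerate}
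\end{lemma}

\begin{proof}
Put $A=\{n:f_n>0\}$, and let $k>0$ be a difference of two elements of $S$. The minors of order two give
\[
f_af_{b+k}\le f_{a+k}f_b\qquad(a\le b).
\]
Thus $f_{a+k}/f_a$ is nonincreasing on $A$. Moreover, if $a,c\in A$ and $c-a\ge k$, then $a+k,c-k\in A$.

If $A$ is bounded above, then $R=\infty$. Otherwise $A+k\subseteq A$, and $f_{a+k}/f_a$ has a finite limit as $a\to+\infty$ in $A$. By the ratio test, $R>0$ and this limit is $R^{-k}$. For large $a\in A$ we also have $a-k\in A$. Writing $1$ as a signed sum of differences $k$, we obtain (b).

Symmetrically, the inner radius of convergence $r$ is finite, and it is zero if $A$ is bounded below. So $r<R$ if $A$ is bounded on at least one side. In the remaining case $A+k=A$ and $r^{-k}\ge f_{a+k}/f_a\ge R^{-k}$ on $A$. Then $r\ge R$ would give $f_{a+k}=R^{-k}f_a$ for all $a$ and all differences $k$. All columns would be proportional, contrary to the hypothesis of (a).
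\end{proof}

\subsection{Two facts about minors}

The first fact is a form of Whitney's reduction theorem \cite{Whitney}.

\begin{lemma}\label{lem:whitney}
Suppose that a finite matrix $(a_{is})$ is totally nonnegative after a positive column $(v_i)$ is appended on the right. Then the matrix with entries $a_{is}-\frac{v_i}{v_{i+1}}a_{i+1,s}$ is totally nonnegative.
\end{lemma}

\begin{proof}
Matrices with all minors positive are dense among totally nonnegative ones \cite{Whitney}, so we may assume that the extended matrix has this property. A minor of the new matrix with rows $i,\dots,i+k-1$ and columns $J$ equals $1/v_{i+k}$ times the minor of the extended matrix with rows $i,\dots,i+k$, columns $J$ and the last column. So all minors with consecutive rows are positive. By Fekete's criterion \cite[Chapter~2]{Pinkus}, all minors are positive.
\end{proof}

Let $f$ be a polynomial of degree $n$. Call the minor of $T_S(f)$ with rows $i_1<\dots<i_k$ and columns $s_1<\dots<s_k$ \emph{inner} if $0\le s_a-i_a\le n$ for all $a$. All other minors vanish because of a zero block. The next lemma is a band version of Fekete's criterion; compare \cite{GMP,Gladwell}.

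\begin{lemma}\label{lem:fekete}
If all inner minors of $T_S(f)$ with consecutive rows are positive, then all inner minors are positive. In particular, $T_S(f)$ is totally nonnegative.
\end{lemma}

\begin{proof}
We use induction on $k$, and for fixed $k$ on $i_k-i_1$. If $s_a<i_{a+1}$ or $s_{a+1}>i_a+n$ for some $a<k$, the minor is a product of two smaller inner minors. Otherwise, with $i_0=i_1$ and $i_{k+1}=i_k$,
\begin{equation}\label{eq:band}
0\le s_a-i\le n\quad\text{whenever}\quad i_{a-1}\le i\le i_{a+1}.
\end{equation}
If the rows are not consecutive, add a missing row $j$ between $i_1$ and $i_k$. In the resulting $(k+1)\times k$ matrix, let $\Delta_i$ be the minor without row $i$. Let $\delta_{i,i'}$ be the minor without rows $i,i'$ and the last column. The three-term Pl\"ucker relation reads
\[
\Delta_j\,\delta_{i_1,i_k}=\Delta_{i_k}\,\delta_{i_1,j}+\Delta_{i_1}\,\delta_{j,i_k}.
\]
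All six minors are inner by \eqref{eq:band}, and all except $\Delta_j$ are positive by induction. Hence $\Delta_j>0$.
\end{proof}

\section{Total nonnegativity and the logarithmic derivative}\label{sec:log}

This section contains the main step in the proof of Theorem~\ref{th:main}.

\begin{theorem}\label{th:pick}
Let $d=d(S)>0$ and $f\in\mathcal P(S)$, and let $\rho>0$ lie in the annulus of convergence. Define $\Phi(\zeta)$ near $\zeta=\rho^{1/d}$ as the value of $zf'(z)/f(z)$ at $z=\zeta^d$. Then $\Phi$ continues analytically to an $\mathcal R$-function.
\end{theorem}

\begin{proof}
Replacing $f(z)$ by $f(\rho z)/f(\rho)$ multiplies rows and columns by positive numbers. So we may assume $\rho=f(1)=1$. The functions $\varphi(t)=f(e^t)$ and $\psi=\varphi'/\varphi$ are then holomorphic near $t=0$.

Let $D=d/dx$. Power series in $D$ act on polynomials in $x$. In particular,
\[
(\varphi(D)u)(x)=\sum_nf_n\,u(x+n),\qquad
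Y\coloneqq\varphi(D)\,x\,\varphi(D)^{-1}=x+\psi(D),
\]
because $\chi(D)x=x\chi(D)+\chi'(D)$ for every power series $\chi$.

\smallskip
\emph{Step 1: a variance.}
For a positive integer $L$ put $m=m_S(L)$. Choose a translate $J=\{t_1<\dots<t_m\}\subset[0,L)$ of a subset of $-S$. The matrix $(f_{n-t})_{n\in\Z,t\in J}$ is totally nonnegative, since it arises from a submatrix of $T_S(f)$ by reversing the order of both rows and columns.

Put $\omega(x)=\prod_{t\in J}(x-t)$. Let $V$ be the space of polynomials of degree less than $m$, and let $\Pi$ send a polynomial to its remainder modulo $\omega$. Traces and determinants of operators will be taken on $V$. To each set $I=\{n_1<\dots<n_m\}\subset\Z$ assign the weight
\[
\mu(I)=\det(f_{n_a-t_b})_{a,b=1}^m\prod_{a<b}\frac{n_b-n_a}{t_b-t_a}\ge0 .
\]
The coefficients $f_n$ decay exponentially, so the sums below converge absolutely. For any polynomial $U$, the Cauchy--Binet formula gives
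\begin{equation}\label{eq:CB}
\begin{aligned}
\sum_I\mu(I)\prod_{n\in I}U(n)
&=\frac{\det\big((\varphi(D)Ux^{a-1})(t_b)\big)_{a,b=1}^m}{\prod_{a<b}(t_b-t_a)}\\
&=\det\big(\Pi\varphi(D)U\big)=\det\big(\Pi\,U(Y)\big).
\end{aligned}
\end{equation}
The last equality holds because $\varphi(D)U=U(Y)\varphi(D)$ and $\varphi(D)$ is unipotent on $V$. Taking $U=1$ shows that $\mu$ is a probability distribution.

Fix a real polynomial $P$ and put $X=\sum_{n\in I}P(n/L)$ and $A=P(Y/L)$. Take $U=1+\varepsilon P(x/L)$ in \eqref{eq:CB} and compare the coefficients of $\varepsilon$ and $\varepsilon^2$. This gives
\[
\mathbb EX=\tr\Pi A,\qquad
\mathbb E\Big(X^2-\sum_{n\in I}P(n/L)^2\Big)=(\tr\Pi A)^2-\tr(\Pi A\Pi A).
\]
Applying the first formula also to $P^2$, we obtain
\begin{equation}\label{eq:var}
0\le\operatorname{Var}X=\tr\big(\Pi A(1-\Pi)A\big).
\end{equation}

\smallskip
\emph{Step 2: limits of traces.}
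Let $L\to\infty$. Every weak limit of the measures $L^{-1}\sum_{t\in J}\delta_{t/L}$ on $[0,1]$ has mass $d$, and gives each interval at most $d$ times its length. So these measures converge to $d$ times the Lebesgue measure. Consequently, for each $k\ge0$,
\begin{equation}\label{eq:G}
u_k(w)\coloneqq\frac{\omega^{(k)}(Lw)}{\omega(Lw)}\longrightarrow G(w)^k,\qquad
G(w)\coloneqq d\log\frac w{w-1},
\end{equation}
locally uniformly outside $[0,1]$. For $k=1$ this is the convergence of Cauchy transforms. For larger $k$ it follows from $u_{k+1}=u_1u_k+u_k'/L$.

For fixed polynomials $a,c$ and integers $i,j\ge0$, consider
\[
\tau_L=\tr\big(\Pi\,a(x/L)D^i\,(1-\Pi)\,c(x/L)D^j\big).
\]
The trace of an operator $K$ on $V$ equals $\sum_{t\in J}(K\ell_t)(t)$, where $\ell_t(x)=\frac{\omega(x)}{(x-t)\omega'(t)}$. Hermite's interpolation formula states that
\[
((1-\Pi)u)(x)=\frac1{2\pi\mathrm i}\oint_{|y|=3L}\frac{\omega(x)}{y-x}\,\frac{u(y)}{\omega(y)}\,dy,\qquad|x|<3L .
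\]
Writing the sum over $t$ as a sum of residues, we get
\[
\tau_L=\frac1{(2\pi\mathrm i)^2}\oint\limits_{|x|=2L}\ \oint\limits_{|y|=3L}
\frac{a(x/L)\,c(y/L)}{\omega(x)\,\omega(y)}
\Big(\partial_x^i\frac{\omega(x)}{y-x}\Big)\Big(\partial_y^j\frac{\omega(y)}{y-x}\Big)\,dy\,dx .
\]
Substitute $x=Lw$ and $y=Lv$. Each derivative falling on $1/(y-x)$ contributes an additional factor $1/L$. Therefore, by \eqref{eq:G},
\begin{equation}\label{eq:tau}
\tau_L\longrightarrow\frac1{(2\pi\mathrm i)^2}\oint_{|w|=2}\oint_{|v|=3}
\frac{a(w)c(v)G(w)^iG(v)^j}{(v-w)^2}\,dv\,dw .
\end{equation}
In particular, $\tau_L$ is bounded. For $j=0$ the limit is the coefficient of $w^{-1}$ in the expansion of $a(w)c'(w)G(w)^i$ at infinity. Note also that $\tau_L=0$ for all $L$ if $i+j>\deg a+\deg c$, because the operator then lowers degrees.

\smallskip
\emph{Step 3: a moment problem.}
Moving all powers of $D$ to the right, we find
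\[
A=P(x/L)+L^{-1}P'(x/L)\psi(D)+\cdots .
\]
The dots stand for finitely many terms $L^{-k}a(x/L)\chi(D)$ with $k\ge2$, where the polynomials $a$ and the power series $\chi$ do not depend on $L$. Insert this expression into \eqref{eq:var}. The term $P(x/L)$ of the left factor contributes nothing, since multiples of $\omega$ form an ideal. By Step~2, what remains is a fixed finite combination of bounded traces, multiplied by negative powers of $L$. The terms of order $L^{-1}$ give
\[
0\le\lim_{L\to\infty}L\operatorname{Var}X=[w^{-1}]\,P'(w)^2\psi(G(w)),
\]
where $[w^{-1}]$ denotes the coefficient in the expansion at infinity.

Write $\psi(G(w))=\psi(0)+\sum_{k\ge0}c_kw^{-k-1}$ for large $|w|$. Since $P'$ is an arbitrary real polynomial, the Hankel matrix $(c_{k+l})$ is positive semidefinite. By Hamburger's theorem, the $c_k$ are the moments of a nonnegative measure $\nu$ on $\mathbb R$. They grow at most exponentially, so $\nu$ has compact support, and
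\[
\psi(G(w))=\psi(0)+\int\frac{d\nu(x)}{w-x}\qquad\text{for large }|w| .
\]
Finally, put $w=\zeta/(\zeta-1)$. For $\zeta$ near $1$ the left-hand side is $\psi(d\log\zeta)=\Phi(\zeta)$. If $\Im\zeta>0$, then $\Im w<0$, so the right-hand side is an $\mathcal R$-function of $\zeta$.
\end{proof}

\section{Distribution of zeros and poles}

We remove the poles by adapting the argument of Aissen, Schoenberg and Whitney \cite{ASW}.

\begin{lemma}\label{lem:poles}
Let $S$ be unbounded in both directions, and let the differences of its elements have greatest common divisor $1$. Let $p\in\mathcal P(S)$ converge for $r<|z|<R$. Then there are summable sequences $0\le\beta_\nu\le1/R$ and $0\le\beta'_\nu\le r$ such that
\[
\widehat p(z)=p(z)\prod_\nu(1-\beta_\nu z)\prod_\nu(1-\beta'_\nu/z)
\]
is holomorphic in $\CC\setminus\{0\}$ and belongs to $\mathcal P(S)$. If $p$ is a power series, then all $\beta'_\nu$ are zero.
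\end{lemma}

\begin{proof}
Suppose that $p=\sum p_nz^n$ has a finite outer radius of convergence $1/\beta_1$. By Lemma~\ref{lem:conv}(b), $p_{s-i}/p_s\to\beta_1^{-i}$ as $s\to+\infty$ in $S$. Hence every finite submatrix of $T_S(p)$ stays totally nonnegative when the column $(\beta_1^{-i})$ is appended on the right. Lemma~\ref{lem:whitney} gives $(1-\beta_1z)p\in\mathcal P(S)$.

Repeat this step as long as the outer radius is finite. We obtain series $p^{[k]}=p\prod_{\nu\le k}(1-\beta_\nu z)\in\mathcal P(S)$ with nondecreasing outer radii $1/\beta_{k+1}$. Fix $\rho\in(r,R)$. The coefficients of $p^{[k]}$ are nonnegative, so $(z\frac d{dz})^2\log p^{[k]}\ge0$ at $z=\rho$ by the Cauchy--Schwarz inequality. That is,
\[
\sum_{\nu\le k}\frac{\beta_\nu\rho}{(1-\beta_\nu\rho)^2}\le\Big(z\frac d{dz}\Big)^2\log p(z)\Big|_{z=\rho}.
\]
Thus $\sum\beta_\nu<\infty$. The product $p\prod_\nu(1-\beta_\nu z)$ is holomorphic for $r<|z|<1/\beta_k$ for every $k$, hence for all $|z|>r$. It belongs to $\mathcal P(S)$ as a coefficientwise limit of the $p^{[k]}$. It remains to apply the same procedure to this product in the variable $1/z$, with the set $-S$. For a power series no such second stage is needed.
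\end{proof}

\thmmain*

\begin{proof}
By Lemma~\ref{lem:limit} we may assume that $S$ is unbounded in both directions. Let $g$ be the greatest common divisor of the differences of its elements. After a translation, $S=gS_0$, where $S_0$ satisfies the hypotheses of Lemma~\ref{lem:poles}. Since $d(S_0)=gd\le1$, we have $g\le1/d$.

\emph{Continuation.}
Write $f=\sum_{j=0}^{g-1}F_j$ with $F_j(z)=z^jp_j(z^g)$, and omit the zero terms. Each $T_{S_0}(p_j)$ is a submatrix of $T_S(f)$. By Lemma~\ref{lem:poles}, $p_j=\widehat p_j/Q_j$, where $Q_j$ is the product appearing in that lemma. So every $F_j$ is meromorphic in $\CC\setminus\{0\}$.

\emph{Zeros.}
Let $F=\sum c_jF_j$ with $c_j\ge0$, not all zero. The matrix $T_S(F)$ is obtained by multiplying the rows of $T_S(f)$ by nonnegative numbers, so $F\in\mathcal P(S)$. By Theorem~\ref{th:pick} and the identity theorem, $zF'/F$ is holomorphic with nonnegative imaginary part for $0<\arg z<\pi d$. Hence $F$ has no zeros there, nor in the conjugate sector. A zero $x_0>0$ of order $k$ would give $zF'/F\sim kx_0/(z-x_0)$, which has negative imaginary part just above $x_0$. So $F$ has no zeros for $|\arg z|<\pi d$. This applies in particular to $F=f$.

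\emph{A common denominator.}
Here we use positive combinations as in \cite{D17}. Suppose that $F_i/F_j$ has a zero or a pole at some $x_0>0$. Then it takes a negative value $-c$ at a nearby point where $F_j$ is finite, and $F_i+cF_j$ vanishes at that point. We have just excluded this. The functions $\widehat p_j$ are positive on $(0,\infty)$, so all $Q_j$ have the same zeros with the same multiplicities. They therefore coincide with one product $Q$. Thus
\[
f(z)=\frac{h(z)}{Q(z^g)},\qquad h(z)=\sum_jz^j\widehat p_j(z^g).
\]
In the sector $|\arg z|<\pi d\le\pi/g$, the function $Q(z^g)$ vanishes only on the positive axis, where $h>0$. So $h$ has no zeros in the sector either.

\emph{Growth.}
Apply Theorem~\ref{th:pick} to $\widehat p_j\in\mathcal P(S_0)$. The resulting $\mathcal R$-function $\Phi$ is holomorphic and real on $(0,\infty)$. The measure in its Nevanlinna representation is therefore carried by $(-\infty,0]$, and $\Phi$ is concave on $(0,\infty)$. Hence
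\[
\frac{x\,\widehat p_j'(x)}{\widehat p_j(x)}=\Phi\big(x^{1/(gd)}\big)\le C_1x^{1/(gd)}\qquad(x\ge1).
\]
Integration gives $\log\widehat p_j(x^g)\le C_2x^{1/d}$ for $x\ge1$. The same argument applies to $\widehat p_j(1/z)\in\mathcal P(-S_0)$. Since $|h(z)|\le h(|z|)$, the bound on $h$ follows. The assertion about power series follows from Lemma~\ref{lem:poles}.
\end{proof}

To pass from Theorem~\ref{th:main} to the product \eqref{eq:Q} we need one fact from function theory. Statements of this kind are familiar from the theory of ridge functions \cite{LO}. The classical theorems used in its proof can be found in \cite{Levin}.

\begin{lemma}\label{lem:product}
Let $h$ be holomorphic in $\CC\setminus\{0\}$, with nonnegative Laurent coefficients and no zeros for $\Re z>0$. Suppose that $\log|h(z)|\le C_0\,\eta(|z|)$, where $\eta(r)=r^2+r^{-2}$. Then $h(z)=Cz^ju(z)v(1/z)$, where $C>0$, $j\in\Z$, and $u,v$ have the form \eqref{eq:Q} without a denominator. If $h$ is entire, one can take $v=1$.
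\end{lemma}

\begin{proof}
Take a circle $|z|=\rho$ free of zeros, and let $j$ be the winding number of $h$ on it. Split the Laurent series of $\log(z^{-j}h)$ into its constant, positive and negative parts. This gives $h(z)=Cz^ju(z)v(1/z)$ with $C>0$ and $u(0)=v(0)=1$. The identity itself continues $u$ and $v$ to real entire functions. They satisfy $\log|u|,\log|v|\le O(|z|^2)$ at infinity, and have no zeros for $\Re z>0$. If $h$ is entire, a small $\rho$ gives $v=1$.

The function $B(z)=h(-z)/h(z)$ has modulus $1$ on the imaginary axis, and is holomorphic for $\Re z\ge0$, $z\ne0$. We claim that
\begin{equation}\label{eq:B}
|B(z)|\le1\qquad\text{for}\quad\Re z>0 .
\end{equation}
The function $\ell(t)=\log h(e^t)$ is holomorphic for $|\Im t|<\pi/2$ and real on $\mathbb R$. Any one positive coefficient of $h$ gives $\ell(t)\ge-C_1\eta(e^t)$ for real $t$. By the Borel--Carath\'eodory inequality in unit discs with real centres, $|\ell''(t)|\le C_2\eta(e^{\Re t})$ for $|\Im t|\le\frac12$. Since $\ell'$ is real on $\mathbb R$, Taylor's formula yields
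\[
\log|B(re^{\mathrm i\varepsilon})|\le\log h(r)-\log|h(re^{\mathrm i\varepsilon})|\le C_2\varepsilon^2\eta(r),
\qquad0<\varepsilon\le\tfrac12 .
\]
Therefore the subharmonic function
\[
\log|B(re^{\mathrm i\theta})|-C_2\varepsilon^2\,\eta(r)\frac{\sin2\theta}{\sin2\varepsilon}
\]
is nonpositive on both sides of the sector $\varepsilon<\theta<\pi/2$. Apply the minimum modulus theorem to $u$ and $v$. For each $\delta>0$ it bounds this function above by $O(\eta(r)^{1+\delta})$ on some arcs with $r\to\infty$ and on some arcs with $r\to0$. The opening of the sector is less than $\pi/2$, so the Phragm\'en--Lindel\"of principle shows that the function is nonpositive throughout. Letting $\varepsilon\to0$ and using symmetry, we obtain \eqref{eq:B}.

Let $-\alpha$ run over the zeros of $u$. The Blaschke condition for $B$ gives $\sum\Re\alpha^{-1}<\infty$. Since $\log|u|\le O(|z|^2)$, Lindel\"of's theorem shows that the sums $\sum_{|\alpha|\le r}\alpha^{-2}$ are bounded. The identity
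\[
|\alpha|^{-2}=2(\Re\alpha^{-1})^2-\Re\alpha^{-2}
\]
now gives $\sum|\alpha|^{-2}<\infty$. After conjugate zeros are paired, Hadamard's factorization of $u$ takes the form \eqref{eq:Q} without a denominator, with real $\gamma_1,\gamma_2$. The same holds for $v$, with real constants $\gamma_1',\gamma_2'$.

The products over the zeros are $e^{o(x^2)}$ as $x\to+\infty$, whereas $h(x)$ is bounded below on $(0,\infty)$ by a positive monomial. Hence $\gamma_2,\gamma_2'\ge0$. Finally, $B$ equals $\pm e^{-2\gamma_1z-2\gamma_1'/z}$ times a Blaschke product for the right half-plane. Division by a Blaschke product preserves \eqref{eq:B}, so $\gamma_1,\gamma_1'\ge0$.
\end{proof}

\thmhalf*

\begin{proof}
The implication (iii)$\Rightarrow$(ii) is part of Theorem~\ref{th:D}, and (ii)$\Rightarrow$(i) holds with $S=2\N_0$. Likewise, for a series \eqref{eq:two} we can take $S=2\Z$.

Conversely, assume (i) or its analogue for Laurent series. By Lemmas~\ref{lem:limit} and~\ref{lem:conv}, $f\in\mathcal P(S')$ for a set $S'$ of density at least $\frac12$. Theorem~\ref{th:main} applies with $g\le2$, and its numerator $h$ satisfies the hypotheses of Lemma~\ref{lem:product}. The function $1/\prod(1-\beta_\nu z^g)$ belongs to $\mathcal Q$. This is clear for $g=2$, and for $g=1$ it follows from
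\[
\frac1{1-\beta z}=\frac{1+\beta z}{1-\beta^2z^2}.
\]
The same is true with $\beta'_\nu$ in place of $\beta_\nu$. Since $\mathcal Q$ is closed under multiplication, we obtain \eqref{eq:two}, with $v=1$ for a power series.

If $d(S)<\frac12$, choose $\theta\in(\pi d(S),\pi/2)$ and apply Theorem~\ref{th:conv} to $P(z)=1-2z\cos\theta+z^2$. That theorem is proved in the next section, independently of the present one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:big}]
In Theorem~\ref{th:main} we now have $g=1$ and $1/d<2$. Apply Lemma~\ref{lem:product} to $h$. The products over the zeros are at least $1$ on the positive axis, so the growth bound forces $\gamma_2=\gamma_2'=0$. Each zero $-\alpha$ satisfies $|\arg\alpha|\le\pi(1-d)<\pi/2$. Hence $\sum\Re\alpha^{-1}<\infty$ implies $\sum|\alpha|^{-1}<\infty$.
\end{proof}

\section{Totally nonnegative multiples of polynomials}\label{sec:conv}

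The proof of Theorem~\ref{th:conv} rests on a saddle point estimate. A lower bound on the density of the poles makes it valid in a whole strip.

\begin{lemma}\label{lem:saddle}
Let $\sigma$ be a probability density on $[0,b]$ with $0<\kappa\le\sigma\le1$. Put
\[
G(w)=\int_0^b\frac{\sigma(x)\,dx}{w-x},\qquad\Sigma=\{t:|\Im t|<\pi\kappa\}.
\]
\begin{enumerate}
\item[(a)] For $t\in\Sigma\setminus\{0\}$ the equation $G(w)=t$ has exactly one solution $W(t)$ in $\CC\setminus[0,b]$, and this solution is simple.
\item[(b)] Let $\omega_n$ be monic polynomials of degrees $n\to\infty$ with zeros in $[0,b+o(1)]$, whose normalized zero counting measures converge weakly to $\sigma(x)\,dx$. For a polynomial $p$ put
\[
E_n(p;t)=\frac1{2\pi\mathrm i}\oint\frac{p(w)e^{ntw}}{\omega_n(w)}\,dw,
\]
where the contour surrounds all zeros. Then, on each compact subset of $\Sigma\setminus\{0\}$, the function $E_n(1;t)$ has no zeros for large $n$, and $E_n(p;t)/E_n(1;t)\to p(W(t))$ uniformly.
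\end{enumerate}
\end{lemma}

\begin{proof}
For small $\varepsilon>0$, let $K$ be the closed lens consisting of $[0,b]$ and the points from which this segment is seen at an angle at least $\pi-\varepsilon$. The angle equals $\int_0^b|\Im w|\,|w-x|^{-2}dx$. Hence
\begin{equation}\label{eq:lens}
-\operatorname{sign}(\Im w)\,\Im G(w)\ge\kappa(\pi-\varepsilon)\qquad\text{on }K\setminus[0,b].
\end{equation}
We also have
\begin{equation}\label{eq:ends}
\Re G(w)\to+\infty\ \text{ as }w\to b,\qquad\Re G(w)\to-\infty\ \text{ as }w\to0,\qquad w\notin K .
\end{equation}
Indeed, put $\delta=|w-b|$. Outside $K$ the distance from $w$ to $[0,b]$ is at least a constant times $\delta$ for small $\delta$. So the points $x\ge b-2\delta$ contribute $O(1)$ to $G(w)$. For the other points, $\Re\frac1{w-x}\ge\frac2{9(b-x)}$. The endpoint $0$ is treated in the same way.

(a) Extend $G$ by $G(\infty)=0$. Since $\varepsilon$ is arbitrary, \eqref{eq:lens} and \eqref{eq:ends} show that the preimage of a compact subset of $\Sigma$ stays away from $[0,b]$. So $G\colon G^{-1}(\Sigma)\to\Sigma$ is proper, and it takes all values equally often, counting multiplicities. Its only zero is the simple zero at infinity. This proves (a).

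(b) Fix $t\in\Sigma\setminus\{0\}$ and put $w_0=W(t)$. Choose $\varepsilon$ with $\kappa(\pi-\varepsilon)>|\Im t|$, so that $w_0\notin K$. The function
\[
H(w)=\Re(tw)-\int_0^b\log|w-x|\,\sigma(x)\,dx
\]
is continuous in $\CC$, harmonic outside $[0,b]$, and has a nondegenerate saddle at $w_0$. We show that
\[
\Omega=\{w\notin K:H(w)<H(w_0)\}
\]
is connected.

The horizontal and vertical derivatives of $H$ are $\Re(t-G)$ and $\Im(G-t)$. By \eqref{eq:lens} and \eqref{eq:ends}, near each point of $\partial K$ there is a direction of motion that keeps points outside $K$ and decreases $H$ at a rate bounded away from zero. It is upward on the upper arc, downward on the lower arc, to the right at $b$, and to the left at $0$.

Suppose that $\Omega$ has a bounded component. By the minimum principle, the minimum of $H$ over its closure is attained at a point of $\partial K$. Take points of the component tending to that point, and move them a fixed small distance in the direction just described. They stay in the component, and eventually give values below the minimum. So all components are unbounded. On the other hand, $H(Re^{\mathrm i\theta})/R$ tends to $|t|\cos(\theta+\arg t)$ in the $C^1$ norm as $R\to\infty$. Thus $\Omega$ meets each large circle in a single arc, and $\Omega$ is connected.

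Take a short segment through $w_0$ in the direction of steepest descent, and join its two halves within $\Omega$. This gives a simple closed polygon $\Gamma\subset\Omega\cup\{w_0\}$ that is straight near $w_0$. Its interior contains points near $w_0$ with $H>H(w_0)$. By the maximum principle, the interior must meet $[0,b]$. Hence it contains all of $K$.

Now let $t_n\to t$ and $\phi_n(w)=t_nw-n^{-1}\log\omega_n(w)$. Then $\Re\phi_n\to H$ uniformly near $\Gamma$, and $\phi_n'\to t-G$ uniformly near $w_0$. So $\phi_n$ has a critical point $w_n\to w_0$, with $\phi_n''(w_n)\to-G'(w_0)\ne0$. Integrate over $\Gamma+(w_n-w_0)$. On a short segment of fixed length around $w_n$ we have $\Re(\phi_n(w)-\phi_n(w_n))\le-c_1|w-w_n|^2$. On the rest of the contour this difference is at most $-c_2$. Here $c_1,c_2>0$ do not depend on $n$. Laplace's method gives
\[
E_n(p;t_n)=n^{-1/2}e^{n\phi_n(w_n)}\big(c\,p(w_0)+o(1)\big),
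\]
with $c\ne0$ independent of $p$. Since the convergent sequence $t_n$ was arbitrary, (b) follows.
\end{proof}

\thmconv*

\begin{proof}
Put $\kappa=1-d$ and $\Sigma=\{t:|\Im t|<\pi\kappa\}$. We may assume that $P(0)=1$ and $P(-1)\ne0$. The zeros of $P$ are then $-e^{t_1},\dots,-e^{t_q}$ with $t_j\in\Sigma\setminus\{0\}$. For $0\le\tau\le1$, put $t_j(\tau)=t_j$ if $t_j$ is real, and $t_j(\tau)=(1-\tau)t_j+\tau$ otherwise. These points stay in a compact subset of $\Sigma\setminus\{0\}$. Consider the real polynomials
\[
f_{N,\tau}(z)=(1+z)^N\prod_{j=1}^q\big(1+e^{-t_j(\tau)}z\big)
\]
of degree $n=N+q$. The Toeplitz matrix of $f_{N,1}$ is a product of nonnegative bidiagonal matrices, so it is totally nonnegative. In particular, we may assume $q\ge1$.

We claim that, for large $N$ and all $\tau$, no inner minor of $T_S(f_{N,\tau})$ with consecutive rows vanishes. By continuity in $\tau$, these minors are then positive at $\tau=0$, and Lemma~\ref{lem:fekete} completes the proof.

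Suppose that the claim fails for a sequence $N\to\infty$, with $\tau=\tau_N$. After a shift, the vanishing minor has rows $0,\dots,k-1$, where $k$ depends on $N$. Its columns form a set $J\subseteq\{0,\dots,n+k-1\}$ that is a translate of a subset of $S$. A linear dependence between the rows gives a nonzero polynomial $A$ of degree less than $k$ such that $Af_{N,\tau}$ contains only powers from the set
\[
\Lambda=\{0,\dots,n+k-1\}\setminus J,\qquad|\Lambda|=n .
\]
Substituting $z=-e^t$, we obtain a nonzero sum $\sum_{\ell\in\Lambda}c_\ell e^{t\ell}$. It vanishes at $t_1(\tau),\dots,t_q(\tau)$, counting multiplicities, and to order at least $N$ at $t=0$.

Put $\omega_n(w)=\prod_{\ell\in\Lambda}(w-\ell/n)$. The solutions of the equations $\sum c_\ell\ell^i=0$, $0\le i<N$, form a space of dimension $q$. By Lagrange interpolation, it consists of the vectors $c_\ell=p(\ell/n)/\omega_n'(\ell/n)$ with $\deg p<q$. Our sum therefore equals $E_n(p_n;t)$ for a nonzero polynomial $p_n$ of degree less than $q$. After normalizing and passing to a subsequence, $p_n\to p\ne0$.

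Since $k\le m_S(n+k)$ and $d<1$, the ratio $(n+k)/n$ is bounded. Along a further subsequence it tends to some $b\ge1$, and the measures $n^{-1}\sum_{\ell\in\Lambda}\delta_{\ell/n}$ converge weakly. Any $L$ consecutive integers in $\{0,\dots,n+k-1\}$ include between $L-m_S(L)$ and $L$ elements of $\Lambda$. So the limit measure has a density $\sigma$ on $[0,b]$ with $\kappa\le\sigma\le1$.

By Lemma~\ref{lem:saddle}, $E_n(p_n;t)/E_n(1;t)\to p(W(t))$ locally uniformly in $\Sigma\setminus\{0\}$. These ratios have at least $q$ zeros in a fixed compact set. By Hurwitz's theorem, $p\circ W$ also has at least $q$ zeros, counting multiplicities. This is impossible, because $W$ is holomorphic and injective and $\deg p<q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sector}]
If $P$ has no zeros in the open sector, then $P(z+\varepsilon)$ has none in the closed sector, and $P(\varepsilon)>0$. So Theorem~\ref{th:conv} applies. Conversely, Theorem~\ref{th:main} shows that $P(z+\varepsilon)$ has no zeros in the open sector for any $\varepsilon>0$. Hence $P$ has none.
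\end{proof}

\end{document}
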